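\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\begin{frontmatter}

\title{Absence of wave collapse and self-trapping for vector beams in nonlinear hyperbolic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study beams of finite but arbitrarily large power in the ($2+1$)-dimensional coupled hyperbolic nonlinear Schr\"odinger equations. Any number of components and any phase-invariant cubic coupling that conserves the total power are allowed. This includes the hyperbolic Manakov system with Kerr coefficients of opposite signs. We prove that a beam cannot develop a singularity while it stays localized. Breakdown at a finite distance would require a universal amount of power to escape to each end of a null axis. A beam of finite width either scatters or splits in this manner at unbounded speed, so it scatters if and only if its width grows at most linearly. We also show that no self-trapped beam exists, whether steady, breathing or accelerating. The proofs use neither an energy nor a momentum conservation law.
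\end{abstract}

\end{frontmatter}

\section{Introduction}

In a hyperbolic metamaterial the principal permittivities $\varepsilon_o$ and $\varepsilon_e$ have opposite signs, and diffraction acts with opposite signs along the two transverse axes. With a Kerr nonlinearity, the field envelopes obey the coupled hyperbolic nonlinear Schr\"odinger (CHNLS) equations \cite{Mai,KS}
\begin{equation}
i\frac{\partial q_j}{\partial z}+\frac12\Big(\frac{\partial^2q_j}{\partial x^2}-\frac{\partial^2q_j}{\partial y^2}\Big)+\gamma_j\big(|q_1|^2+\sigma|q_2|^2\big)q_j=0,\qquad j=1,2. \label{chnls}
\end{equation}
Here $z$ is the propagation distance, $\sigma=\pm1$, $\gamma_1\propto1/\varepsilon_e$ and $\gamma_2\propto1/\varepsilon_o$. A hyperbolic medium therefore has $\gamma_1\gamma_2<0$. In a conventional focusing medium, a powerful beam can become singular at a finite distance while its width stays bounded \cite{VPT}. This is wave collapse, and it is a basic question whether hyperbolic dispersion prevents it.

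Kirane and Stalin \cite{KS} constructed bright, dark and mixed line solitary waves of Eq.~(\ref{chnls}). They found that these can be chosen non-singular for either sign of the nonlinearity, and interpreted this as a suppression of collapse. Their solutions have infinite power and require $\gamma_1=\gamma_2$. They leave open what happens to a general beam, and what happens when $\gamma_1\gamma_2<0$.

The other closest results concern the scalar equation. Ghidaglia and Saut established local well-posedness \cite{GS93} and proved that there are no localized travelling waves \cite{GS96}. Berg\'e, Kuznetsov and Rasmussen \cite{BKR} used virial inequalities to exclude the total collapse of a beam onto a point or a line. As noted in \cite{AMR}, this does not exclude the formation of a singularity. Global existence for large scalar data was claimed in \cite{Totz}. To our knowledge the later literature does not treat that claim as settled (see the survey \cite{SW}), and we do not use it. The coupled system has a further difficulty. Its conserved momentum weights the two components by $1/\gamma_1$ and $\sigma/\gamma_2$. If $\sigma\gamma_1\gamma_2<0$, the usual virial and Morawetz identities lose their positivity.

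The objective of this paper is to treat all beams of finite power and all couplings at once. We consider the $n$-component system
\begin{equation}
iq_z+\tfrac12(q_{xx}-q_{yy})=F(q),\qquad F_j(q)=\sum_{k,l,m=1}^nc_{jklm}\,q_kq_lq_m^*, \label{sys}
\end{equation}
with complex coefficients, not all zero. The only assumption is
\begin{equation}
\im\sum_jq_j^*F_j(q)=0\qquad\text{for all }q\in\mathbb C^n. \label{real}
\end{equation}
It makes the power $P=\|q(z)\|_2^2$ constant. Equation (\ref{chnls}) is of this form for all real $\gamma_1,\gamma_2,\sigma$. So are the scalar equation and systems with coherent or non-Hamiltonian coupling. We put $\|c\|^2=\sum|c_{jklm}|^2$ and introduce the null coordinates
\[
r=\frac{x+y}{\sqrt2},\qquad s=\frac{x-y}{\sqrt2}.
\]
Let $q$ be the solution with input $q(0)\in H^1(\R^2)$, and let $[0,Z)$ be its maximal interval of existence. We prove that there is an absolute constant $P_*>0$ for which the following statements hold.

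\begin{theorem}[No collapse]\label{t1}
If $Z<\infty$, then $\int_0^Z\|\nabla q\|_2\,dz=\infty$. Moreover, there is a null coordinate $\xi\in\{r,s\}$ such that, for both signs and every $R>0$,
\begin{equation}
\liminf_{z\to Z}\int_{\pm\xi>R(1+z)}|q|^2\,dx\,dy\ \ge\ \frac{P_*}{\|c\|}. \label{split}
\end{equation}
\end{theorem}

We say that a beam \emph{splits} if (\ref{split}) holds, whether $Z$ is finite or not. We say that it \emph{scatters} if $Z=\infty$ and its $H^1$ distance from some solution of the linear equation tends to zero. Its width is measured by $w_{\rm rms}(z)=\|(x^2+y^2)^{1/2}q(z)\|_2$.

\begin{theorem}[Scattering or splitting]\label{t2}
If $w_{\rm rms}(0)<\infty$, the beam either scatters or splits, and not both. Scattering is equivalent to each of the conditions
\[
\liminf_{z\to Z}\frac{w_{\rm rms}(z)}{1+z}<\infty,\qquad\qquad \sup_{z<Z}\|\nabla q(z)\|_2<\infty .
\]
\end{theorem}

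\begin{theorem}[No self-trapping]\label{t3}
Suppose that for every $\delta>0$ there is a radius such that, at each $z<Z$, some disc of that radius carries power at least $P-\delta$. Then $q\equiv0$.
\end{theorem}

No smallness, symmetry or sign condition is imposed. We do not decide whether a splitting beam exists, so we do not claim global existence for every input.

Several known ideas enter the proofs. The hyperbolic Schr\"odinger operator is a Fourier transform of the kinetic transport operator, a fact used for the Boltzmann equation in \cite{CDP}. The interaction functionals are of the type introduced by Bony \cite{Bony} and developed for Schr\"odinger equations in \cite{CKSTT,PV,IT}. Exponentials of a cumulative density are familiar from gauge transformations \cite{HO}. Integrating opposite velocities from opposite ends of an interval is a device of Kenig, Ponce and Vega \cite{KPV}. The new steps are the gradient bound (\ref{grad}), the monotonicity formula (\ref{mono}) for arbitrary couplings, and the exclusion of concentration in Section~\ref{s:int}.

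Section 2 recasts the system as a transport equation. In Section 3 we show that growth of the gradient forces the beam to expand. Theorem~\ref{t1} is proved in Section 4, and Theorems~\ref{t2} and~\ref{t3} in Section 5. Section 6 contains the conclusions. Two technical estimates are proved in the Appendices.

\section{Transport form of the CHNLS system}

\subsection{Null coordinates and local solutions}

Multiplying $q$ by a constant, we assume from now on that $\|c\|=1$. Then $|F(q)|\le|q|^3$. We also assume $P>0$. In null coordinates the system reads
\begin{equation}
iq_z+q_{rs}=F(q). \label{null}
\end{equation}
It is invariant under translations, the exchange $r\leftrightarrow s$ and the reflection $(r,s)\to(-r,-s)$.

Let $S(z)=e^{iz\partial_r\partial_s}$. If $iw_z+w_{rs}=G_1+G_2$ on an interval containing $z_0$, the Strichartz estimate gives
\begin{equation}
\|w\|_{L^\infty L^2}+\|w\|_{L^4}\le C\big(\|w(z_0)\|_2+\|G_1\|_{L^{4/3}}+\|G_2\|_{L^1L^2}\big). \label{str}
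\end{equation}
Here $L^4$ and $L^{4/3}$ refer to all three variables, and in mixed norms the outer variable is $z$. We use the following standard consequences \cite{GS93,Caz}. Their proofs need only (\ref{real}), (\ref{str}) and the cubic form of $F$, so they apply to systems.
\begin{itemize}
\item There is a unique maximal solution $q\in C([0,Z);H^1)$, and its power is constant.
\item If $q\in L^4([0,Z)\times\R^2)$, then $Z=\infty$ and $q$ scatters.
\item The Schwartz class and the space $\Sigma=\{q\in H^1:w_{\rm rms}<\infty\}$ are preserved, with continuity in $z$.
\item For $z_1<Z$, the solution in $C([0,z_1];H^1)$ depends continuously on the input.
\end{itemize}

\subsection{Moment equations}

Let $\hat q(z,r,\eta)$ be the unitary Fourier transform of $q$ in $s$. Equation (\ref{null}) becomes $(\partial_z+\eta\partial_r)\hat q=-i\hat F$, and
\begin{equation}
\widehat{S(z)g}(r,\eta)=\hat g(r-\eta z,\eta). \label{free}
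\end{equation}
Thus $\eta$ is a velocity in the $r$ direction. For a Schwartz solution we put $f=|\hat q|^2=\sum_j|\hat q_j|^2$ and $\rho_\varphi(z,r)=\int\varphi(\eta)f\,d\eta$, where $\varphi$ is a real weight. Then
\begin{equation}
\partial_z\rho_\varphi+\partial_r\rho_{\eta\varphi}=Q_\varphi,\qquad Q_\varphi=2\im\int\varphi\sum_j\hat q_j^*\hat F_j\,d\eta . \label{mom}
\end{equation}
We write $\rho=\rho_1$, $p=\rho_\eta$ and $\tau=\rho_{\eta^2}$. Condition (\ref{real}) gives $Q_1=0$, that is, $\rho_z+p_r=0$. The momentum source $Q_\eta$ is in general not zero.

The sources are controlled by the following nonnegative functions of $(z,r)$:
\begin{align*}
D&=\iint(\eta-\eta')^2f(\eta)f(\eta')\,d\eta\,d\eta'=2(\rho\tau-p^2),\\
E&=\iint(\eta-\eta')^2(|\eta|+|\eta'|)f(\eta)f(\eta')\,d\eta\,d\eta' .
\end{align*}
For $\Lambda>0$, let $E_\Lambda$ be the part of $E$ with $|\eta|,|\eta'|>\Lambda$. In \ref{appA} we prove, for locally Lipschitz $\varphi$ and every $\Lambda>0$, that
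\begin{subequations}
\begin{align}
|Q_\varphi|&\le2D&&\text{if }|\varphi'|\le1, \label{Qa}\\
|Q_\varphi|&\le B:=6\Lambda D+8\sqrt{EE_\Lambda}&&\text{if }|\varphi'(\eta)|\le|\eta|. \label{Qb}
\end{align}
\end{subequations}

\section{Gradient growth and beam expansion}

Until the end of this section, $q$ is a Schwartz solution. We set
\[
N(z)=\sup_{0\le z'\le z}\|q_s(z')\|_2,\qquad N_0=N(0)>0,\qquad \mathcal D(z)=\int_0^z\!\!\int D\,dr\,dz',
\]
and define $\mathcal E$, $\mathcal E_\Lambda$, $\mathcal B$ from $E$, $E_\Lambda$, $B$ in the same way.

\subsection{A bound for the gradient}

Take $\varphi(\eta)=\eta|\eta|$ and a weight $\theta(\eta)\ge0$, and consider
\[
J=\iint_{r'<r}\rho_\theta(r')\rho_{\theta\varphi}(r)\,dr'dr .
\]
Equation (\ref{mom}), an integration by parts and symmetrization in $\eta,\eta'$ give
\begin{align}
\frac{dJ}{dz}={}&\frac12\iiint(\eta-\eta')\big(\varphi(\eta)-\varphi(\eta')\big)(\theta f)(\eta)(\theta f)(\eta')\,d\eta\,d\eta'dr\nonumber\\
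&+\iint_{r'<r}\big[Q_\theta(r')\rho_{\theta\varphi}(r)+\rho_\theta(r')Q_{\theta\varphi}(r)\big]dr'dr. \label{J}
\end{align}
In the first term we have
\[
(\eta-\eta')\big(\varphi(\eta)-\varphi(\eta')\big)\ge\tfrac12(\eta-\eta')^2(|\eta|+|\eta'|).
\]
We fix $z$, write $N=N(z)$, and integrate (\ref{J}) over $[0,z]$ for two choices of $\theta$.

For $\theta=1$ we have $|J|\le PN^2$, $Q_\theta=0$ and $|Q_\varphi|\le2B$. Hence
\begin{equation}
\mathcal E\le8P(N^2+\mathcal B). \label{E1}
\end{equation}
For $\theta=\min(1,\eta^2/\Lambda^2)$ we have $\int\rho_\theta\,dr\le N^2/\Lambda^2$ and $\int|\rho_{\theta\varphi}|\,dr\le N^2$. By (\ref{Qb}), $|Q_\theta|\le2B/\Lambda^2$ and $|Q_{\theta\varphi}|\le4B$. Hence $\frac14\mathcal E_\Lambda\le N^2\Lambda^{-2}(2N^2+6\mathcal B)$, and so
\begin{equation}
\mathcal E_\Lambda\le24N^2\Lambda^{-2}(N^2+\mathcal B). \label{E2}
\end{equation}
The definition of $B$, the Cauchy--Schwarz inequality and (\ref{E1})--(\ref{E2}) now yield
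\[
\mathcal B\le6\Lambda\mathcal D+120\sqrt P\,N\Lambda^{-1}(N^2+\mathcal B).
\]
We choose $\Lambda=600\sqrt P\,N$. Since $\mathcal B$ is finite, it follows that $\mathcal B\le\frac{15}2\Lambda\mathcal D+\frac14N^2$.

Finally, $\frac d{dz}\|q_s\|_2^2=\int Q_{\eta^2}\,dr$, so that
\[
N^2\le N_0^2+2\mathcal B\le N_0^2+15\Lambda\mathcal D+\tfrac12N^2 .
\]
Dividing by $N\ge N_0$, we obtain
\begin{equation}
N(z)\le2N_0+K\mathcal D(z),\qquad K=18000\sqrt P. \label{grad}
\end{equation}

\subsection{A monotone quantity for arbitrary couplings}

Let $M(z,r)=\int_{-\infty}^r\rho\,dr'$ be the cumulative power. It satisfies $M_r=\rho$ and $M_z=-p$. We weight the momentum by its exponential and define $I(z)=\int e^{6M}p\,dr$. Using $p_z+\tau_r=Q_\eta$ and (\ref{Qa}), we find
\begin{equation}
\frac{dI}{dz}=\int e^{6M}\big[6(\rho\tau-p^2)+Q_\eta\big]dr=\int e^{6M}(3D+Q_\eta)\,dr\ge\int D\,dr. \label{mono}
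\end{equation}
The weight thus absorbs the failure of momentum conservation, whatever the signs of the coefficients.

Since $|p|\le\sqrt{\rho\tau}$, we have $|I|\le e^{6P}\sqrt P\,N$. Integrating (\ref{mono}) and using (\ref{grad}) gives
\begin{equation}
\mathcal D(z)\le2e^{6P}\sqrt P\,N(z),\qquad I(z)\ge K^{-1}N(z)-C_PN_0, \label{DI}
\end{equation}
where $C_P=2K^{-1}+e^{6P}\sqrt P$.

\subsection{Motion of the bulk of the beam}

We next show that $I$ cannot be carried by the weak tails of the beam alone. Fix $\epsilon=\epsilon(P)\in(0,P/8)$ with $2e^{6P}\sqrt\epsilon\le1/(2K)$. Choose a $C^1$ function $h(m)$, supported in $[\epsilon,P-\epsilon]$, with $0\le h(m)\le e^{6m}$ and $h(m)=e^{6m}$ on $[2\epsilon,P-2\epsilon]$. Define
\[
W(z)=\int r\,h(M)\rho\,dr .
\]
Since $\partial_z(h(M)\rho)+\partial_r(h(M)p)=0$, we have $W'=\int h(M)p\,dr$. The set where $M\notin[2\epsilon,P-2\epsilon]$ carries power $4\epsilon$. By the Cauchy--Schwarz inequality,
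\[
|W'-I|\le e^{6P}\sqrt{4\epsilon}\,N\le N/(2K).
\]
Together with (\ref{DI}), this gives
\begin{equation}
W(z)\ge W(0)+\frac1{2K}\int_0^zN\,dz'-C_PN_0z. \label{W}
\end{equation}

Inequality (\ref{W}) and the first inequality in (\ref{DI}) extend to all $H^1$ solutions. To see this, approximate the input in $H^1$ by Schwartz inputs of the same power. Then $N$ converges locally uniformly. At each $z$, $\rho$ converges in $L^1$ and $M$ converges uniformly. The supports of $h(M)$ therefore stay bounded, and $W$ converges. For $\mathcal D$ we apply Fatou's lemma along a subsequence.

The edges of the bulk of the beam are
\[
R_-(z)=\min\{r:M\ge\epsilon\},\qquad R_+(z)=\max\{r:M\le P-\epsilon\}.
\]
The measure $h(M)\rho\,dr$ is supported in $[R_-,R_+]$ and has the constant mass $h_0=\int_0^Ph\,dm$. Hence $h_0R_-\le W\le h_0R_+$. We apply (\ref{W}) to $q$ and to its reflection. With constants $c_1,c_2>0$ depending only on $P$, every $H^1$ solution then satisfies
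\begin{subequations}\label{exp}
\begin{align}
R_+(z)&\ge R_-(0)+c_1\int_0^zN\,dz'-c_2N_0z,\\
R_-(z)&\le R_+(0)-c_1\int_0^zN\,dz'+c_2N_0z.
\end{align}
\end{subequations}
Thus sufficient steepening along one null direction drives both edges of the beam outward along the other.

\section{Absence of wave collapse}

\subsection{A half-plane estimate}

Let $w\in C([z_1,z_2];L^2)\cap L^4$ solve $iw_z+w_{rs}=G_1+G_2$, with $G_1\in L^{4/3}$ and $G_2\in L^1L^2$. For real $a$ and $v$, consider the moving half-plane $\Omega_z=\{r>a+vz\}$, and let $\one_\Omega$ be its indicator function.

Let $\Pi_\pm$ be the Fourier projections onto $\pm(\eta-v)>0$. They act on $s$ only, so they commute with $\one_\Omega$. By the theorem of M.~Riesz they are bounded on $L^{4/3}$, uniformly in $v$. A characteristic with $\eta<v$ that is in $\Omega$ was there at all earlier $z$. One with $\eta>v$ remains there at all later $z$. By (\ref{free}), this means that
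\begin{equation}
\one_{\Omega_z}S(z-z')\Pi_\pm=\one_{\Omega_z}S(z-z')\Pi_\pm\one_{\Omega_{z'}}\qquad\text{for }\pm(z'-z)\ge0. \label{causal}
\end{equation}
The identity extends from $L^2$ to $L^{4/3}$ by density.

We write Duhamel's formula from $z_1$ for $\Pi_-w$ and from $z_2$ for $\Pi_+w$. Then (\ref{causal}) and (\ref{str}) give, with an absolute constant $C_0$,
\begin{align}
\|\one_\Omega w\|_{L^\infty L^2}+\|\one_\Omega w\|_{L^4}\le C_0\big(&\|\one_\Omega w(z_1)\|_2+\|\one_\Omega w(z_2)\|_2\nonumber\\
&+\|\one_\Omega G_1\|_{L^{4/3}}+\|G_2\|_{L^1L^2}\big). \label{half}
\end{align}

Now suppose that $|G_1|\le|w|^3+|G_0|$, and put
\[
\alpha=\|\one_\Omega w(z_1)\|_2+\|\one_\Omega w(z_2)\|_2+\|G_0\|_{L^{4/3}}+\|G_2\|_{L^1L^2}.
\]
Define $\delta_0>0$ by $16C_0^3\delta_0^2=1$. We claim that
\begin{equation}
\alpha\le\delta_0\quad\Longrightarrow\quad\|\one_\Omega w\|_{L^\infty L^2}+\|\one_\Omega w\|_{L^4}\le2C_0\alpha. \label{small}
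\end{equation}
For $a'\ge a$, let $X(a')$ be the $L^4$ norm of $w$ on $\{r>a'+vz\}$. It is continuous and tends to zero as $a'\to\infty$. By (\ref{half}), $X\le C_0(\alpha+X^3)$. Whenever $X\le2C_0\delta_0$, we have $C_0X^3\le X/4$ and hence $X\le\frac43C_0\alpha<2C_0\delta_0$. By continuity this bound holds down to $a'=a$. Inserting it in (\ref{half}) proves (\ref{small}).

\subsection{Beams with an integrable gradient}\label{s:int}

We now prove the first assertion of Theorem~\ref{t1}. Suppose that
\begin{equation}
Z<\infty,\qquad\int_0^Z\|\nabla q\|_2\,dz<\infty. \label{hyp}
\end{equation}
We shall show that $q\in L^4([0,Z)\times\R^2)$, which contradicts $Z<\infty$.

For a bounded Lipschitz function $\chi(r)$, the equation $\rho_z+p_r=0$ gives
\[
\Big|\frac d{dz}\int\chi\rho\,dr\Big|\le\|\chi'\|_\infty\sqrt P\,\|q_s\|_2 .
\]
Therefore the measures $\rho(z)\,dr$ are tight, and they converge weakly to a measure $\mu$ as $z\to Z$. For a set $A\subset\R$, let $A_d$ denote its closed $d$-neighbourhood. In \ref{appB} we prove that, for an absolute constant $\delta_1>0$,
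\begin{equation}
\mu(A_d)<\delta_1^2\quad\Longrightarrow\quad q\in L^4\big([0,Z)\times A_{d/2}\times\R\big). \label{reg}
\end{equation}
Let $\mathcal A$ be the finite set of atoms of $\mu$ with mass at least $\delta_1^2$. Statement (\ref{reg}) applies near every point outside $\mathcal A$, and also near infinity. By compactness, $q\in L^4([0,Z)\times A\times\R)$ for every closed set $A$ disjoint from $\mathcal A$. It remains to show that $\mathcal A$ is empty.

Suppose, after a translation, that $0\in\mathcal A$. Fix $\delta>0$ with
\[
2\delta\le\delta_0,\qquad\delta\le\delta_1,\qquad32C_0^2\delta^2<\delta_1^2 .
\]
Choose $d>0$ such that $\mu(\{0<|r|\le2d\})<\delta^2$. Then $\{d\le|r|\le2d\}$ is disjoint from $\mathcal A$. Take a smooth even function $0\le\chi\le1$, equal to one on $[-d,d]$ and supported in $[-2d,2d]$. The function $w=\chi q$ solves
\begin{equation}
iw_z+w_{rs}=\chi F(q)+\chi'q_s. \label{cut}
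\end{equation}
This has the form required in (\ref{small}), with $G_0=\one_{\{d\le|r|\le2d\}}|q|^3$ and $G_2=\chi'q_s$. Both have finite norms up to $Z$. We can therefore choose $z_1<Z$ such that $\|G_0\|_{L^{4/3}}+\|G_2\|_{L^1L^2}\le\delta$ on $[z_1,Z)$.

Put $V=2d/(Z-z_1)$. For $0<a<d$, consider the half-plane $\Omega_z=\{r>a+V(Z-z)\}$. At $z_1$ it misses the support of $w$. For all $z_2$ sufficiently close to $Z$, weak convergence gives
\[
\|\one_\Omega w(z_2)\|_2^2\le\int_a^{2d}\rho(z_2)\,dr\le\delta^2 .
\]
Hence $\alpha\le2\delta$, and (\ref{small}) gives $\|\one_\Omega w(z)\|_2\le4C_0\delta$ on $[z_1,z_2]$. We let $z_2\to Z$ and then $a\to0$, and repeat the argument for the reflected solution. The result is
\[
\int_{|r|>V(Z-z)}|w|^2\,dr\,ds\le32C_0^2\delta^2\qquad(z_1\le z<Z).
\]
In the remaining strip we use $\sup_r\rho\le\frac12\int|\rho_r|\,dr\le\sqrt P\,\|q_r\|_2$. This gives
\[
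\|w(z)\|_2^2\le32C_0^2\delta^2+2V\sqrt P\,(Z-z)\|q_r(z)\|_2 .
\]
By (\ref{hyp}), the last term tends to zero along some sequence $z\to Z$. The left side tends to $\int\chi^2d\mu\ge\delta_1^2$. This contradicts the choice of $\delta$. Thus $\mathcal A$ is empty, and (\ref{hyp}) is impossible.

In particular, no breakdown can obey $\|\nabla q\|_2\le C(Z-z)^{-\lambda}$ with $\lambda<1$. This excludes the self-similar rate and the log-log rate of conventional self-focusing.

\subsection{The escaping power}

Let $Z<\infty$. By the previous subsection, and after exchanging $r$ and $s$ if necessary, $\int_0^Z\|q_s\|_2\,dz=\infty$. Then (\ref{exp}) gives
\begin{equation}
R_\pm(z)\to\pm\infty\qquad\text{as }z\to Z. \label{edges}
\end{equation}
So the power $\epsilon(P)$ escapes on each side. We now replace $\epsilon(P)$ by the absolute constant $P_*=\delta_0^2/4$.

The factor $1+z$ in (\ref{split}) is bounded and can be ignored. By reflection it suffices to treat the plus sign. If (\ref{split}) fails for $\xi=r$, there are $R$ and $z_k\to Z$ such that $\|\one_\Omega q(z_k)\|_2\le\delta_0/2$, where $\Omega=\{r>R\}$. After increasing $R$, the same bound holds at $z=0$. Applying (\ref{small}) to $q$ on each $[0,z_k]$, we get $\one_\Omega q\in L^4([0,Z)\times\R^2)$.

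Let $\tilde q$ solve $i\tilde q_z+\tilde q_{rs}=\one_\Omega F(q)$ with $\tilde q(0)=q(0)$. By (\ref{str}), $\tilde q\in C([0,Z];L^2)$. The difference $w=q-\tilde q$ vanishes at $z=0$, and its source vanishes in $\Omega$. Duhamel's formula and (\ref{causal}), with $v=0$, give $\one_\Omega\Pi_-w=0$ and
\[
\one_\Omega w(z')=\one_\Omega\Pi_+S(z'-z)\one_\Omega w(z)\qquad(z'\le z<Z).
\]
Put $g(z)=S(-z)\one_\Omega w(z)$. The last identity says that $g(z')$ is the image of $g(z)$ under the orthogonal projection $S(-z')\one_\Omega\Pi_+S(z')$. Consequently
\[
\|g(z)-g(z')\|_2^2=\|g(z)\|_2^2-\|g(z')\|_2^2 .
\]
The norm of $g$ is thus nondecreasing. It is also bounded, so $g(z)$ converges in $L^2$ as $z\to Z$. Therefore $\one_\Omega q(z)=\one_\Omega\tilde q(z)+S(z)g(z)$ converges in $L^2$ as well. This contradicts (\ref{edges}), because the region $r>R_+(z)$ carries power $\epsilon$. Undoing the normalization $\|c\|=1$ completes the proof of Theorem~\ref{t1}.

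\section{Propagation over long distances}

\subsection{Scattering or splitting}

Let $q(0)\in\Sigma$, and suppose that the beam does not scatter. If $Z<\infty$, it splits by Theorem~\ref{t1}. If $Z=\infty$, then $\|q\|_{L^4}=\infty$. We reduce this case to the previous one by the lens transformation, as is customary for the conventional equation \cite{Caz}:
\begin{equation}
u(t,r,s)=\frac{e^{-irs/(1-t)}}{1-t}\;q\Big(\frac t{1-t},\frac r{1-t},\frac s{1-t}\Big),\qquad0\le t<1. \label{lens}
\end{equation}
Direct substitution shows that $u$ solves (\ref{null}) with $t$ in place of $z$, and that it has the same $L^4$ norm as $q$. Since $q\in C([0,\infty);\Sigma)$, we have $u\in C([0,1);H^1)$. Hence $[0,1)$ is the maximal interval of $u$, and Theorem~\ref{t1} applies to it. With $z=t/(1-t)$,
\[
\int_{\pm\xi>R}|u(t)|^2\,dr\,ds=\int_{\pm\xi>R(1+z)}|q(z)|^2\,dr\,ds .
\]
Thus $q$ splits.

A scattering beam has a bounded gradient. A bounded gradient makes $w_{\rm rms}/(1+z)$ bounded, because the continuity equation gives $|w_{\rm rms}'|\le\|\nabla q\|_2$. On the other hand, (\ref{split}) forces $w_{\rm rms}/(1+z)\to\infty$ as $z\to Z$. So if this ratio is bounded along a sequence, the beam does not split, and it therefore scatters. This proves Theorem~\ref{t2}.

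\subsection{Non-existence of localized solitary waves}

Suppose that a nonzero beam satisfies the hypothesis of Theorem~\ref{t3}, and take $\delta<\epsilon$. Then there is $\ell$ such that, at each $z$, some square of side $\ell$ aligned with the null axes carries power at least $P-\delta$. In particular $R_+-R_-\le\ell$. Subtracting the inequalities (\ref{exp}), we obtain
\[
c_1\int_0^zN\,dz'\le\ell+c_2N_0z .
\]
The same bound holds with $r$ and $s$ exchanged, so $Z=\infty$ by Theorem~\ref{t1}. Since $N$ is nondecreasing and has bounded averages, it is bounded. Then (\ref{DI}) gives $\mathcal D(\infty)<\infty$.

Fix $(z,r)$ with $\rho>0$. We apply the inequality $\sup|g|^2\le\|g\|_2\|g'\|_2$ to $g(s)=e^{-isp/\rho}q(z,r,s)$ and find $\sup_s|q|^4\le\rho\tau-p^2=D/2$. The Cauchy--Schwarz inequality on the square now gives, for every $z$,
\[
(P-\delta)^2\le\ell^3\int\sup_s|q|^4\,dr\le\tfrac12\ell^3\int D\,dr .
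\]
This contradicts $\mathcal D(\infty)<\infty$ and proves Theorem~\ref{t3}.

The centre of the beam may follow any path, and its profile may vary in any way. Theorem~\ref{t3} therefore extends the scalar travelling-wave result of \cite{GS96} to breathers and accelerating waves, and to all couplings.

\subsection{Comparison with line solitary waves}

The assumption of finite power cannot be dropped. For $\gamma_1>0$, Eq.~(\ref{chnls}) has the bright line wave
\[
q_1=\gamma_1^{-1/2}e^{iz/2}\sech x,\qquad q_2=0,
\]
which belongs to the family in \cite{KS}. Its image under (\ref{lens}) has modulus $\gamma_1^{-1/2}(1-t)^{-1}\sech(x/(1-t))$ and becomes singular on the line $x=0$ at $t=1$. This use of the lens transformation appears in \cite{CF}. Regular line waves thus coexist with singular solutions of infinite power, and their regularity alone does not imply the absence of collapse.

\section{Conclusion}

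We have shown that hyperbolic dispersion prevents a localized beam of finite power from collapsing. This holds for every power-conserving system of the form (\ref{sys}), including the CHNLS equations with $\gamma_1\gamma_2<0$. The mechanism is expressed by (\ref{exp}): steepening along one null direction forces expansion along the other. The same mechanism forbids self-trapping. It also makes at most linear growth of the width a necessary and sufficient condition for scattering.

One alternative remains, namely that a fixed amount of power runs off to both ends of a null axis at unbounded speed. Our estimates do not exclude it, nor do they exclude local concentration that accompanies it. For instance, they do not rule out a solution $e^{i\omega z}U(e^{-z}r,e^zs)$ with a Schwartz profile $U$. By Theorem~\ref{t2}, excluding splitting for a given coupling is equivalent to proving that all its beams of finite width scatter.

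\appendix

\section{Estimates for the four-wave source}\label{appA}

We fix $(z,r)$ and prove (\ref{Qa}) and (\ref{Qb}). Let $\Gamma$ be the hyperplane $\eta_1+\eta_4=\eta_2+\eta_3$, and put
\[
\kappa=\eta_1-\eta_2=\eta_3-\eta_4,\qquad\nu=\eta_1-\eta_3=\eta_2-\eta_4 .
\]
The measure on $\Gamma$ is $d\eta_1d\eta_2d\nu=d\eta_3d\eta_4d\nu$. By (\ref{sys}) and (\ref{mom}),
\begin{equation}
Q_\varphi=\frac1\pi\im\int_\Gamma\varphi(\eta_1)\sum c_{jklm}\,\hat q_j^*(\eta_1)\hat q_k(\eta_2)\hat q_l(\eta_3)\hat q_m^*(\eta_4). \label{four}
\end{equation}

This expression vanishes if $\varphi(\eta_1)$ is replaced by $\varphi(\frac{\eta_1+\eta_4}2)$. Indeed, the latter weight is invariant under $\eta_1\leftrightarrow\eta_4$ and under $\eta_2\leftrightarrow\eta_3$. We may therefore replace $c$ by its symmetrization $\tilde c$ in $(j,m)$ and in $(k,l)$. Condition (\ref{real}) says that $\tilde c_{jklm}^*=\tilde c_{kjml}$. The weight is also invariant under $(\eta_1,\eta_4)\leftrightarrow(\eta_2,\eta_3)$, so the integral is real.

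We can thus subtract this weight in (\ref{four}). Note that $|\eta_1-\frac{\eta_1+\eta_4}2|\le\max(|\kappa|,|\nu|)$. Write $f_i=f(\eta_i)$ and $\eta_{\max}=\max_i|\eta_i|$. Since $\|c\|=1$, the sum in (\ref{four}) is at most $\sqrt{f_1f_2f_3f_4}$ in modulus. The exchange $\eta_2\leftrightarrow\eta_3$ interchanges $\kappa$ and $\nu$. Using it, and $2/\pi<1$, we get
\begin{equation}
|Q_\varphi|\le\int_{|\nu|\le|\kappa|}|\kappa|\Big(\sup_{|\eta|\le\eta_{\max}}|\varphi'|\Big)\sqrt{f_1f_2f_3f_4}. \label{basic}
\end{equation}

Suppose first that $|\varphi'|\le1$. We use $\sqrt{f_1f_2f_3f_4}\le\frac12(f_1f_2+f_3f_4)$ and integrate in $\nu$ over an interval of length $2|\kappa|$. This gives $|Q_\varphi|\le2D$, which is (\ref{Qa}).

Suppose next that $|\varphi'(\eta)|\le|\eta|$. The weight in (\ref{basic}) is then at most $|\kappa|\eta_{\max}$. We divide the domain into two parts.

In the first part, each of the pairs $(\eta_1,\eta_2)$ and $(\eta_3,\eta_4)$ has a member in $[-\Lambda,\Lambda]$. Then $\eta_{\max}\le\Lambda+|\kappa|$. With either pair fixed, $\nu$ ranges over a set of measure at most $\min(2|\kappa|,4\Lambda)$. Since
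\[
|\kappa|(\Lambda+|\kappa|)\min(2|\kappa|,4\Lambda)\le6\Lambda\kappa^2,
\]
the previous argument bounds this part by $6\Lambda D$.

In the second part, one pair lies entirely outside $[-\Lambda,\Lambda]$. From $|\nu|\le|\kappa|$ we have both $\eta_{\max}\le2(|\eta_1|+|\eta_2|)$ and $\eta_{\max}\le2(|\eta_3|+|\eta_4|)$. If the outer pair is $(\eta_1,\eta_2)$, the Cauchy--Schwarz inequality and integration in $\nu$ bound the contribution by
\[
\Big(\int_{\substack{|\nu|\le|\kappa|\\|\eta_1|,|\eta_2|>\Lambda}}|\kappa|\eta_{\max}f_1f_2\Big)^{1/2}\Big(\int_{|\nu|\le|\kappa|}|\kappa|\eta_{\max}f_3f_4\Big)^{1/2}\le\sqrt{4E_\Lambda}\,\sqrt{4E}.
\]
The other pair gives the same bound. Adding the three contributions proves (\ref{Qb}).

\section{Regularity in strips of small power}\label{appB}

We prove (\ref{reg}) under assumption (\ref{hyp}), by an iteration of the type used in \cite{GG}. Put $T=\int_0^Z\|q_s\|_2\,dz$ and $\delta_1=b^3$, where $b\in(0,1]$ is fixed below. Since $A_d$ is closed and $\mu(A_d)<\delta_1^2$, there is $z_1<Z$ such that $\int_{A_d}\rho\,dr\le\delta_1^2$ on $[z_1,Z)$. Fix $z_2\in(z_1,Z)$ and define the finite quantity
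\[
Y(t)=\int_{z_1}^{z_2}\!\!\int_{A_t\times\R}|q|^4\,dr\,ds\,dz,\qquad d/2\le t\le d .
\]

For $t<t'$, choose a Lipschitz function $0\le\chi\le1$ that equals one on $A_t$, vanishes outside $A_{t'}$ and satisfies $|\chi'|\le(t'-t)^{-1}$. Divide $[z_1,z_2]$ into at most $1+b^{-4}Y(t')$ intervals $\mathcal I$ with $\|q\|_{L^4(\mathcal I\times A_{t'}\times\R)}\le b$. Estimate (\ref{str}), applied to (\ref{cut}) on $\mathcal I$, gives
\[
\|q\|_{L^4(\mathcal I\times A_t\times\R)}\le C\Big(2b^3+\frac1{t'-t}\int_{\mathcal I}\|q_s\|_2\,dz\Big).
\]
Summing the fourth powers, we obtain, with an absolute constant $C_1$,
\[
Y(t)\le C_1b^{12}+C_1b^8Y(t')+C_1T^4(t'-t)^{-4}.
\]
We fix $b$ so that $C_1b^8\le1/32$, and iterate along $t_k=d(1-2^{-k-1})$. Since $(t_{k+1}-t_k)^{-4}=256\cdot16^kd^{-4}$, after $k$ steps we have
\[
Y(d/2)\le32^{-k}Y(d)+2+512\,C_1T^4d^{-4}.
\]
Letting $k\to\infty$ leaves a bound independent of $z_2$. The $L^4$ norm on $[0,z_1]$ is finite, so (\ref{reg}) follows.

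\end{document}
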